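\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ht}{\operatorname{Ht}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

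\title[Hermite equivalence in almost all number fields]{Hermite equivalence and reduction of polynomials\\ in almost all number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Summary}

In every degree $n\geq 4$, Hermite equivalence of integer polynomials is strictly coarser than $\GL_2(\Z)$-equivalence. Bhargava, Evertse, Gy\H{o}ry, Remete and Swaminathan~\cite{BEGRS}, who showed this, conjectured that the difference is slight: among the polynomials defining a given number field of degree $n\geq5$, only finitely many Hermite classes should split into several $\GL_2(\Z)$-classes. We prove that for almost every number field of degree $n\geq5$, ordered by height, \emph{no} Hermite class splits.

For almost every number field $K$ of degree $n\geq3$, we also obtain the conjectured polynomial bound in Hermite's reduction problem: every $g\in\Z[X]$ defining $K$ is $\GL_2(\Z)$-equivalent to a polynomial whose coefficients are at most $|D(g)|^{c(n)}$ in absolute value. The results are unconditional, and they apply to all polynomials defining the field, however large.

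\subsection{Background}

Hermite wanted to show that the integer polynomials of given degree and nonzero discriminant form finitely many $\GL_2(\Z)$-classes. This was proved by Birch and Merriman~\cite{BM}, and effectively by Gy\H{o}ry~\cite{Gy} in the monic case and by Evertse and Gy\H{o}ry in general. We consider two questions left open by this work; see~\cite{EG,EGs} for surveys.

The first is how small a representative can be. Write $\Ht(g)$ for the largest absolute value of a coefficient of $g$. Evertse and Gy\H{o}ry~\cite[Theorem~14.1.1]{EG} find in the class of $g$ a polynomial $g^*$ with $\Ht(g^*)\leq\exp(c(n)|D(g)|^{5n-3})$. A bound polynomial in $|D(g)|$ is conjectured, and would follow from conjectures of $abc$ type; see \cite[Chapter~15]{EG} and~\cite{EGs}. Evertse~\cite{Ev93} proved $\Ht(g^*)\leq c|D(g)|^{21/(n-1)}$, but with an ineffective constant $c$ that depends on the splitting field.

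The second is how much information Hermite's relation loses. The conjecture mentioned above is \cite[Conjecture~4.2]{BEGRS}. For monic polynomials with Galois group $S_n$ it follows from work of B\'erczes, Evertse and Gy\H{o}ry~\cite{BEG}, who also showed that a number field has only finitely many orders with three monogenizations. Evertse~\cite{Ev23} proved the conjecture when the Galois group is $5$-transitive. These proofs are ineffective, and do not decide whether the finite exceptional set is empty.

On the statistical side, Bhargava, Shankar and Wang~\cite{BSW1} showed that almost all monic polynomials are reduced in a suitable sense, and that inequivalent reduced polynomials define different rings. Arango-Pi\~neros et al.~\cite{A+} showed that, for almost all $f$ of height at most $H$, every polynomial \emph{of height at most $H$} defining the same field is a scalar multiple of a $\GL_2(\Q)$-translate of $f$. These arguments use the geometry of numbers, and require the second polynomial to be small.

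\subsection{Notions of equivalence and of density}

Let $f=a_0\prod_{i=1}^n(X-\alpha_i)\in\Z[X]$ have discriminant $D(f)\neq0$, and put $K_f=\Q[X]/(f)$. We say that $f$ \emph{defines} $K$ if $K_f\simeq K$.

Two polynomials $f,g$ of degree $n$ are \emph{$\GL_2(\Z)$-equivalent} if $g(X)=\pm(cX+d)^nf\bigl(\frac{aX+b}{cX+d}\bigr)$ for integers with $ad-bc=\pm1$. Two monic polynomials are \emph{$\Z$-equivalent} if $g(X)=(\pm1)^nf(\pm X+b)$ with $b\in\Z$. We call $f$ and $g$ \emph{Hermite equivalent} if the form
\[
[f]=a_0^{n-1}\prod_{i=1}^n(\alpha_i^{n-1}X_1+\alpha_i^{n-2}X_2+\cdots+X_n)
\]
is carried to $\pm[g]$ by an element of $\GL_n(\Z)$.

If $f=a_0X^n+\cdots+a_n$ and $\alpha$ is the image of $X$ in $K_f$, the \emph{invariant order} $R_f\subset K_f$ is spanned by $1$ and the elements $a_0\alpha^k+\cdots+a_{k-1}\alpha$ for $1\leq k<n$. By \cite[Theorem~1.2 and Corollary~2.3]{BEGRS}, $\GL_2(\Z)$-equivalence implies Hermite equivalence, and
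\begin{equation}\label{eq-hermite}
\begin{gathered}
\text{Hermite equivalent polynomials have the same content,}\\
\text{and their primitive parts have isomorphic invariant orders.}
\end{gathered}
\end{equation}
A \emph{monogenization} of an order $\OO$ is an element $\alpha$ with $\OO=\Z[\alpha]$, taken up to sign and translation by $\Z$.

We use the two customary families of polynomials:
\[
\{a_0X^n+\cdots+a_n\in\Z[X]:|a_k|\leq H\},\qquad
\{X^n+a_1X^{n-1}+\cdots+a_n\in\Z[X]:|a_k|\leq H^k\}.
\]

\begin{defi}
A statement, which may involve $H$, holds for \emph{almost all $f$} if there is a $\delta>0$ such that, in each of the two families, the proportion of $f$ for which it fails is $O(H^{-\delta})$.
\end{defi}

\noindent For $n\geq3$, the first family defines $\gg H^{n+1}$ distinct fields of degree $n$ \cite[Theorem~1.1]{A+}. So a property of $K_f$ that holds for almost all $f$ holds for $100\%$ of the number fields of degree $n$, when these are ordered by the height of their smallest defining polynomial.

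\subsection{Main theorems}

\begin{thm}[\S\ref{sec-rigid}]\label{thm-main}
Let $n\geq5$. For almost all $f$, the field $K_f$ has the following properties:
\begin{itemize}[leftmargin=30pt]
\item[$(i)$] Two polynomials in $\Z[X]$ defining $K_f$ are Hermite equivalent if and only if they are $\GL_2(\Z)$-equivalent.
\item[$(ii)$] Two primitive polynomials in $\Z[X]$ defining $K_f$ have isomorphic invariant orders if and only if they are $\GL_2(\Z)$-equivalent.
\end{itemize}
\end{thm}

\begin{thm}[\S\ref{sec-reduction}]\label{thm-main2}
Let $n\geq3$. There is a constant $c(n)$ such that, for almost all $f$, every $g\in\Z[X]$ defining $K_f$ is $\GL_2(\Z)$-equivalent to a polynomial $g^*$ with
\[
\Ht(g^*)\leq|D(g)|^{c(n)}.
\]
If $g$ is monic, then $g^*$ may be taken to be $\Z$-equivalent to $g$.
\end{thm}

For $\Z$-equivalence, and in lower degree, we have the following complements.

\begin{thm}[\S\ref{sec-low}]\label{thm-main3}
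For almost all $f$, the following hold:
\begin{itemize}[leftmargin=30pt]
\item[$(i)$] If $n\geq4$, every polynomial Hermite equivalent to $f$ is $\GL_2(\Z)$-equivalent to $f$.
\item[$(ii)$] If $n\geq3$ and $f$ is monic, the ring $\Z[X]/(f)$ has exactly one monogenization.
\item[$(iii)$] If $n\geq3$, every order of $K_f$ has at most two monogenizations.
\item[$(iv)$] If $n=4$, every Hermite class of polynomials defining $K_f$ consists of at most two $\GL_2(\Z)$-classes.
\end{itemize}
\end{thm}

\noindent The bound in (iii) is sharp, because $\Z[u]=\Z[u^{-1}]$ for a unit $u$. Theorems~\ref{thm-main} and~\ref{thm-main3} rest on the fact that unit equations have only trivial solutions in almost all splitting fields. Write $\|x\|$ for the largest absolute value of a conjugate of an algebraic number $x$, or of a coordinate of a vector $x$.

\begin{thm}[\S\ref{sec-units}]\label{thm-main4}
Fix $n\geq3$, $k\geq2$ and $C>0$. For almost all $f$, the splitting field $L$ of $f$ has the following property. If $c_1u_1+\cdots+c_ku_k=0$, where the $u_i$ are units of $\OO_L$ and the $c_i\in\OO_L$ satisfy $0<\|c_i\|\leq H^C$, then $u_i=\pm u_j$ for some $i\neq j$.
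\end{thm}

The method of Roth and Schmidt~\cite{Sch} derives a contradiction from many large solutions in one field. We use one solution from each of $m$ different fields $K_{f_1},\dots,K_{f_m}$, where the coefficients of the $f_i$ differ by at most a small power of $H$. The roots of the $f_i$ are then values of the same algebraic functions at nearby points. We let the auxiliary polynomial depend on the coefficients of the $f_i$, and impose its vanishing conditions only on Taylor expansions along the locus $f_1=\cdots=f_m$. As a result, the degree of the compositum of the fields does not enter the count of conditions. A second argument of this kind excludes units of polynomial size.

Apart from this construction, \S\ref{sec-subspace} follows Schmidt's proof of the Subspace Theorem, together with Faltings' Product Theorem~\cite{Fa} and the filtration of Faltings and W\"ustholz~\cite{FW}. Trading Taylor conditions for archimedean smallness is the method of Siegel and Bombieri for $G$-functions~\cite{Bo}. The use of a parameter common to all $m$ factors was suggested by the recent work~\cite{OAI} on $\pi$, from which no result is needed.

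\begin{remark}
We do not settle either of the two conjectures for every individual field. Our ordering is by height, and we make no claim about the ordering by discriminant. The saving $\delta$ is very small.
\end{remark}

\subsection{Organization}

In \S\ref{sec-elem} we fix notation and collect standard lemmas. In \S\ref{sec-subspace} we prove a Subspace Theorem for almost all splitting fields, with a threshold polynomial in $H$. In \S\ref{sec-units} we exclude units below that threshold and obtain Theorem~\ref{thm-main4}. Theorems~\ref{thm-main}--\ref{thm-main3} are deduced in \S\ref{sec-equiv}.

\section{Elementary considerations}\label{sec-elem}

Throughout, $n\geq3$ is fixed, $H$ is sufficiently large in terms of all other parameters, and $h$ denotes the absolute logarithmic Weil height. The height of a hyperplane or of a linear form is the projective height of its coefficients. Bold letters denote indeterminates.

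\subsection{The generic splitting field}\label{sec-generic}

We treat both families at once, and identify $f$ with the vector $a\in\Z^\nu$ of its free coefficients, where $\nu=n+1$ or $n$. Grade $R=\Q[\ba]$ by giving $\ba_k$ degree $1$ in the first family and degree $k$ in the second. Let $G=S_n$, and let $A$ be the integral closure of $R$ in the splitting field of the generic polynomial.

In the monic case, $A$ is the polynomial ring in the roots. In the other case, write the generic polynomial as $\prod(x_iX-y_i)$; then $A$ is spanned by the monomials that have the same degree in every pair $(x_i,y_i)$. In both cases $A$ is graded with $A_0=\Q$, the ring $A\otimes\Cc$ is a domain, and $A$ is Cohen--Macaulay~\cite{Ho}. Hence $A$ has a homogeneous $R$-basis $\omega_1,\dots,\omega_{n!}$, which we take to be integral over $\Z[\ba]$. The extension $A/R$ ramifies only over the irreducible hypersurface $D=0$, with ramification index $2$. Therefore
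\begin{equation}\label{eq-disc}
\det(g\omega_k)_{g,k}^{\,2}\in\Q^\times\cdot D^{n!/2}.
\end{equation}

Put $\theta=\ba_0\sum_jj\alpha_j\in A$, where the $\alpha_j$ are the generic roots and $\ba_0=1$ in the monic case. This element generates the splitting field and is integral over $\Z[\ba]$. Let $\mu(\ba,X)$ be its minimal polynomial, and let $\Delta\in\Z[\ba]$ be the discriminant of $\mu$. Then $\Delta$ is homogeneous and $A\subset\Delta^{-1}R[\theta]$.

Call $a$ \emph{ordinary} if $f$ has Galois group $S_n$ and $|\Delta(a)|\geq H^{\deg\Delta-1/4}$. In that case $\Delta$ has no zero in the complex polydisc of radius $2H^{1/2}$ about $a$, since it varies there by $O(H^{\deg\Delta-1/2})$. A \emph{branch} is a holomorphic root of $\mu$ on this polydisc. It turns each element of $A$ into a holomorphic function, which is $O(H^e)$ if the element is homogeneous of degree $e$. The field $L=\Q(\theta(a))\subset\Cc$ is the splitting field of $f$, and its discriminant satisfies $|D_L|\leq H^{O(1)}$. The branch identifies $G$ with $\operatorname{Gal}(L/\Q)$, compatibly with evaluation at $a$.

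We need the following consequence of the tail estimates for squarefree discriminants.

\begin{thmalpha}[Bhargava, Shankar and Wang, {\cite[Theorem~1.5]{BSW1}, \cite[Theorem~5]{BSW2}}]\label{ThmA}
For almost all $f$, the integer $D(f)$ is not divisible by the square of any squarefree integer larger than $H^{1/2}$.
\end{thmalpha}

The \emph{powerful part} of a nonzero integer is the product of the prime powers $p^e$ with $e\geq2$ that divide it exactly.

\begin{lem}\label{lem-ordinary}
Let $0<\kappa<1/4$. Almost all $f$ are ordinary, satisfy $|D(f)|\geq H^{\deg D-\kappa}$, and have a discriminant whose powerful part is at most $H^\kappa$.
\end{lem}

\begin{proof}
The condition on the Galois group follows from Gallagher's large sieve argument~\cite{Ga}, which applies in any cube of side $H$. The lower bounds for $\Delta$ and $D$ follow by rescaling, because the subset of the unit cube on which a fixed nonzero polynomial has absolute value at most $t$ has volume $O(t^\delta)$.

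Let $w$ be the powerful part of $D(f)$, let $r$ be the radical of $w$, and put $\kappa'=\kappa/(4n)$. As $D$ is irreducible, the congruence $D\equiv0\pmod{r^2}$ has density $r^{-2+o(1)}$ or less. Summing over $H^{\kappa'}<r\leq H^{1/2}$ and using Theorem~\ref{ThmA}, we may assume that $r\leq H^{\kappa'}$. If $w>H^\kappa$, then $w$ has a divisor $w'\in(H^\kappa,H^{\kappa+\kappa'}]$. Since its radical is at most $H^{\kappa'}$, there are at most $H^{\kappa'+o(1)}$ possibilities for $w'$. The total degree of $D$ is less than $2n$, so the congruence $D\equiv0\pmod{w'}$ has density $O(w'^{-1/(2n)})$. The total proportion is therefore at most $H^{-\kappa'+o(1)}$.
\end{proof}

For such $f$, the product of the odd primes that divide $D(f)$ exactly once is at least $H$. Every subfield of $L$ other than $\Q$ is ramified at these primes, because its normal closure contains $\sqrt{D(f)}$. Thus
\begin{equation}\label{eq-subfield}
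|D_{K}|\geq H\qquad\text{for every field $K$ with $\Q\subsetneq K\subseteq L$}.
\end{equation}

\subsection{Three standard lemmas}

The first is a form of Eisenstein's theorem.

\begin{lem}\label{lem-eisenstein}
Let $\varphi\in\Z[\ba,\theta]$. In the formal Taylor expansion of $\varphi(\ba+\Delta^2\mathbf y)$ in powers of $\mathbf y$, each coefficient of order $k$ is an integer polynomial in $\ba,\theta$ of degree $O(k+1)$, with coefficients of size $e^{O(k+1)}$.
\end{lem}

\begin{proof}
It suffices to treat $\varphi=\theta$. Write $\theta(\ba+\Delta^2\mathbf y)=\theta+\Delta u$, and divide the equation $\mu(\ba+\Delta^2\mathbf y,\theta+\Delta u)=0$ by $\Delta\mu'(\theta)$. Since $\Delta/\mu'(\theta)\in\Z[\ba,\theta]$, we obtain $u=F(\ba,\theta,\mathbf y,u)$, where $F$ is a fixed integer polynomial in the ideal $(\mathbf y,u^2)$. Solving recursively gives integrality, and a degree bound $c(2k-1)$ for $k\geq1$. For the size, replace the coefficients of $F$ by their absolute values and $\ba,\theta$ by $1$. The resulting equation has a convergent solution, which is a majorant.
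\end{proof}

The second is Davenport's lemma combined with passage to an exterior power, as in~\cite{Sch}.

\begin{lem}\label{lem-davenport}
Let $\Lambda\subset\R^r$ be a lattice with successive minima $\lambda_1,\dots,\lambda_r$ for the box $|x_j|\leq B_j$, attained at independent vectors $b_1,\dots,b_r$. Let $1\leq k<r$ and $p=b_1\wedge\dots\wedge b_k$. Then the hyperplane $\{v\in\bigwedge^{r-k}\R^r:v\wedge p=0\}$ is spanned by vectors $v\in\bigwedge^{r-k}\Lambda$ whose coordinates satisfy $|v_J|\ll_r B_J$. Here each $B_J$ is a product of $r-k$ of the $B_j$ and $r-k$ of the $\lambda_j$, and
\[
\prod_JB_J\ll_r(\det\Lambda)^{\binom{r-1}{k}}\,\lambda_k/\lambda_{k+1}.
\]
\end{lem}

\begin{proof}
Rescale so that all $B_j=1$, and let $V_i$ be the span of $b_1,\dots,b_i$. We can order the coordinates so that $\max_j|x_j|\ll\max_{j\leq i}|x_j|$ on $V_i$, for every $i$. Indeed, the first $i-1$ coordinates vanish on a line in $V_i$, and we take as $i$th coordinate one that is largest on that line.

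Now modify $b_j$ as follows. For $i=j-1,\dots,1$ in turn, take the vector of $V_i$ that has the same first $i$ coordinates as the current $b_j$, and subtract from $b_j$ a point of $\Lambda\cap V_i$ within $O(\lambda_i)$ of it. The subtracted vector is $O(\lambda_{i+1})$, and afterwards the first $i$ coordinates are $O(\lambda_i)$. At the end, the $i$th coordinate of $b_j$ is $O(\min(\lambda_i,\lambda_j))$.

For $(r-k)$-subsets $I,J$, the $J$th coordinate of $b_I=\bigwedge_{i\in I}b_i$ is then $O(\min(\lambda_I,\lambda_J))$, where $\lambda_I=\prod_{i\in I}\lambda_i$. The hyperplane is spanned by the $b_I$ with $I\neq J_0=\{k+1,\dots,r\}$. So we may take $B_J=\lambda_J$ for $J\neq J_0$ and $B_{J_0}=\lambda_{J_0}\lambda_k/\lambda_{k+1}$. Minkowski's second theorem bounds the product.
\end{proof}

We shall apply this to lattices in powers of $L$, using the coordinates $gx$ for $g\in G$. If complex conjugation $\iota\in G$ is nontrivial, we replace each pair $gx,\iota gx$ by its sum and its difference. We call the result the \emph{real coordinates}. Each takes only real or only purely imaginary values, which is enough for Lemma~\ref{lem-davenport}.

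Finally, consider monomials $\prod X_{ik}^{j_{ik}}$ in $m$ blocks $X_i=(X_{i1},\dots,X_{iN})$, of degree $d_i\geq1$ in the $i$th block. Given $\gamma>0$, call such a monomial \emph{balanced} if $|\sum_ij_{ik}/d_i-m/N|\leq\gamma m$ for every $k$.

\begin{lem}\label{lem-balanced}
The proportion of monomials that are not balanced is at most $N/(\gamma^2m)$.
\end{lem}

\begin{proof}
For a random monomial and fixed $k$, the quotients $j_{ik}/d_i$ are independent, lie in $[0,1]$, and have mean $1/N$. Apply Chebyshev's inequality.
\end{proof}

\section{The Subspace Theorem for almost all splitting fields}\label{sec-subspace}

\subsection{A nonvanishing lemma}

A polynomial in several blocks of variables has \emph{index at least $\sigma$} at a point, for the weights $d_i$, if all its partial derivatives of orders $j_i$ in the respective blocks vanish there whenever $\sum j_i/d_i<\sigma$. The height of a projective variety is that of its Chow form. We use the Product Theorem in the following form.

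\begin{thmalpha}[Faltings~{\cite[\S3]{Fa}}; see also Evertse~\cite{Ev95}]\label{ThmB}
Given $\Pp^{n_0}\times\dots\times\Pp^{n_m}$ with $m\geq1$, and given $\sigma>0$, there is a constant $c$ with the following property. Let $F\neq0$ be a multihomogeneous integer polynomial of multidegree $(d_0,\dots,d_m)$, where $d_i\geq cd_{i+1}$ for all $i<m$. Suppose that $F$ has index at least $\sigma$ at an algebraic point $(p_0,\dots,p_m)$. Then some $p_i$ lies on a proper subvariety $Z\subset\Pp^{n_i}$, defined over $\Q$, with $\deg Z\leq c$ and $d_ih(Z)\leq c(d_0+\log\Ht(F))$.
\end{thmalpha}

\begin{lem}\label{lem-zero}
Given integers $s,m,c_0\geq1$ and $N\geq2$, and given $\sigma>0$, there are a constant $\omega$ and a nonzero polynomial $\Pi\in\Z[\bb]$ in $s$ variables with the following property.

Let $M,d_1,\dots,d_m$ be positive integers with $M\geq\omega d_1$. Let $W\in\Z[\bb,X_1,\dots,X_m]$ be nonzero, of degree at most $c_0M$ in $\bb$, homogeneous of degree at most $c_0d_i$ in each block $X_i$ of $N$ variables, and such that $\log\Ht(W)\leq c_0M$. Let $b\in\Q^s$ satisfy $\Pi(b)\neq0$, and let $l_1,\dots,l_m$ be nonzero linear forms over $\overline\Q$. Assume that either
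\begin{itemize}[leftmargin=30pt]
\item[$(a)$] $d_i\geq\omega d_{i+1}$ for $i<m$, and $d_ih(l_i)\geq\omega M$ for all $i$; or
\item[$(b)$] all $d_i=1$, and $W$ does not vanish identically on $\Cc^s\times\prod_i\ker l_i$.
\end{itemize}
Then $W$ is not in the ideal $I$ generated by the products $(\bb-b)^e\prod_il_i(X_i)^{j_i}$ with $|e|/M+\sum_i j_i/d_i\geq\sigma$.
\end{lem}

\begin{proof}
Suppose that $W\in I$.

(a) Renumber the variables in each block so that $l_{i1}\neq0$ and $\xi_i=-l_{i2}/l_{i1}$ has height at least $h(l_i)/N$. The ideal $I$ is monomial in the coordinates $\bb-b,\,l_i,\,X_{i2},\dots,X_{iN}$. For each $X_{ik}$ with $k\geq3$ in turn, divide by the highest possible power of $X_{ik}$ and then put $X_{ik}=0$. Finally put all $X_{i2}=1$. This gives a nonzero polynomial whose coefficients are among those of $W$, and which has index at least $\sigma/c_0$ at $(b,\xi_1,\dots,\xi_m)$ for the weights $c_0M,c_0d_1,\dots,c_0d_m$.

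Homogenize to this multidegree, and apply Theorem~\ref{ThmB} on $\Pp^s\times(\Pp^1)^m$. One possibility is that $d_ih(\xi_i)\ll M$ for some $i$, which is false if $\omega$ is large. The other is that $b$ lies on a proper $\Q$-subvariety of bounded degree and height. There are finitely many of these, and we choose $\Pi$ to vanish on them.

(b) The coefficients of $W$ with respect to the $X_i$ form a bounded number of polynomials in $\Z[\bb]$. A maximal linearly independent subset of them has a nonzero generalized Wronskian $W_0\in\Z[\bb]$, whose degree and logarithmic height are $O(M)$. Choose $x_i\in\ker l_i$ with $W(\bb,x_1,\dots,x_m)\neq0$. This polynomial is a nontrivial linear combination of the chosen coefficients, and it has multiplicity at least $\sigma M$ at $b$. Hence $W_0$ has multiplicity at least $\sigma M-O(1)\geq\sigma M/2$ at $b$. After enlarging $\omega$ and multiplying $\Pi$ by a further factor, this contradicts case (a), applied to $W_0$ with $m=d_1=1$ and a form $l_1$ of sufficiently large height.
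\end{proof}

\subsection{Hyperplanes spanned by small vectors}

Let $\rho\colon G\to\GL_N(\Q)$ be a representation, with $N\geq2$. Given an ordinary $a$ and a branch, call $x\in\OO_L^N$ a \emph{$\rho$-vector} if $g(x)=\rho(g)^{-1}x$ for all $g\in G$.

\begin{prop}\label{prop-hyperplane}
Let $0<\ve<1$. There is a constant $C$ such that, for almost all $f$ and every branch, there do not exist $Q\geq H^C$, exponents $c_1,\dots,c_N\in[-1,1]$ and independent $\rho$-vectors $x_1,\dots,x_{N-1}$ with both of the following properties:
\begin{itemize}[leftmargin=30pt]
\item[$(i)$] $\sum_kc_k\leq-\ve$, and the $k$th coordinate of each $x_j$ has absolute value at most $Q^{c_k}$;
\item[$(ii)$] the hyperplane $V$ spanned by the $x_j$ is not defined over $\Q$, and $h(V)\geq\ve\log Q$.
\end{itemize}
\end{prop}

\begin{proof}
By Hilbert's Theorem~90, there is a nonsingular $N\times N$ matrix $\Psi$ over $\Z[\ba,\theta]$ with $g(\Psi)=\Psi\rho(g)$ for all $g$. Choose a nonzero $E\in\Z[\ba]$ such that $\Phi=E\Psi^{-1}$ has entries in $\Z[\ba,\theta]$. We consider only ordinary $a$ with $E(a)\neq0$. The columns of $\Phi(a)$ are then independent $\rho$-vectors of size $H^{O(1)}$. Call such an $a$ \emph{exceptional} if the data in the proposition exist. After rounding the $c_k$ up, we may assume that they lie in a fixed finite set and have sum at most $-\ve/2$.

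Implied constants depend only on $n,\rho,\ve$, except that a subscript $m$ allows dependence on the parameters below. We choose $\gamma$ small, then $m$ large, and put
\[
\sigma=\gamma/m,\qquad\eta=\gamma/(\nu m)^2,\qquad S=\lceil H^\eta\rceil.
\]
Step 3 will supply a constant $c_0=O_m(1)$, independent of the remaining choices. Take $\omega\geq1/\gamma$ and $\Pi$ from Lemma~\ref{lem-zero}, with $s=\nu+1+\nu m$. Then choose $C$ large and $0<\delta<\eta/m$. Suppose that the exceptional points form a proportion at least $H^{-\delta}$ of the family.

\medskip\noindent{\sf Step 1: Choice of $m$ nearby polynomials.}
There is a cube of side $S$ containing $\gg H^{-\delta}S^\nu$ exceptional points that have the same branch and the same exponents $c_k$. Order them by their values of $Q$, and cut the list into $2m$ groups of nearly equal size.

If $\log Q$ varies by a factor of more than $2\omega$ within every group, let $\EE_i$ be the $(2i)$th group; this is \emph{case} (a). Otherwise some group has a subset of size $\gg_mH^{-\delta}S^\nu$ on which $\log Q$ varies by a factor of at most $(1-\gamma)^{-1}$. Let all of $\EE_1,\dots,\EE_m$ equal this subset; this is \emph{case} (b).

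Choose an integer point $a$ of the cube, an integer $z\in[1,S]$, and points $a^{(i)}\in\EE_i$. Put
\[
t_i=(a^{(i)}-a)/z,\qquad b=(a,z,t_1,\dots,t_m).
\]
The equation $\Pi(b)=0$ is a nontrivial polynomial condition on $(a,z,a^{(1)},\dots,a^{(m)})$. When the $a^{(i)}$ range over the whole cube, it holds for a proportion $O_m(1/S)$ of the choices. Since $m\delta<\eta$, we can arrange that $\Pi(b)\neq0$.

Let $Q_i$, $x_{ij}$ and $V_i=\ker l_i$ be the data attached to $a^{(i)}$, and from now on let $Q=\max_i Q_i$. Put $d_i=\lfloor\log Q/\log Q_i\rfloor$, $d=\sum_i d_i$ and
\[
M=\lceil8m\log Q/\log H\rceil.
\]
In case (a) we have $d_i\geq\omega d_{i+1}$, and in case (b) all $d_i=1$. In both cases, provided $C$ is large,
\begin{equation}\label{eq-parameters}
Q^{1-\gamma}\leq Q_i^{d_i}\leq Q,\qquad M\geq\omega d_1,\qquad d\leq\gamma M,\qquad Q^{8m}\leq H^M\leq Q^{9m}.
\end{equation}

\medskip\noindent{\sf Step 2: The auxiliary polynomial.}
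Write $\bb=(\ba,\bz,\bt_1,\dots,\bt_m)$, and put $T=\lceil\gamma M\rceil$ and $T'=\nu mM$. Consider integer polynomials $P(\bb;Z_1,\dots,Z_m)$ that are homogeneous of degree $d_i$ in each block $Z_i$ of $N$ variables, of degree less than $T$ in $\bz$ and in each coordinate of $\ba$, and of degree less than $T'$ in each coordinate of each $\bt_i$. Set
\[
P^\flat(\bb;X_1,\dots,X_m)=P\bigl(\bb;\Psi(\ba+\bz\bt_1)X_1,\dots,\Psi(\ba+\bz\bt_m)X_m\bigr),
\]
expanded as a formal power series in $\bz$. We require that
\begin{equation}\label{eq-vanishing}
\text{the coefficient in $P^\flat$ of every unbalanced monomial in the $X_i$ is divisible by $\bz^M$.}
\end{equation}

Let $\mathcal M$ be the number of monomials of multidegree $(d_1,\dots,d_m)$. There are $\mathcal M\,T^{\nu+1}T'^{\,\nu m}$ unknown coefficients in $P$. For $k<M$, multiply the coefficient of $\bz^k$ in $P^\flat$ by $\Delta^{2M}$ and reduce modulo $\mu(\ba,\theta)$. By Lemma~\ref{lem-eisenstein} and the bound $d\leq M$, the result is a polynomial of degree less than $n!$ in $\theta$, of degree $O(M)$ in $\ba$, and of degree less than $T'+M$ in each coordinate of each $\bt_i$. The constant in $O(M)$ does not depend on $m$, because only the one algebraic function $\theta(\ba)$ occurs.

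By Lemma~\ref{lem-balanced}, condition \eqref{eq-vanishing} therefore amounts to
\[
O\bigl((\gamma^2m)^{-1}\mathcal M\,M^{\nu+1}(T'+M)^{\nu m}\bigr)
\]
linear equations, with integer coefficients of size $e^{O_m(M)}$. Since $(1+M/T')^{\nu m}<3$, the ratio of equations to unknowns is $O(\gamma^{-\nu-3}m^{-1})$, which is less than $1/2$ for large $m$. Siegel's lemma gives a solution $P\neq0$ with $\log\Ht(P)\ll_mM$. From now on we use the chosen branch to regard $P^\flat$ as a holomorphic function.

\medskip\noindent{\sf Step 3: A nonzero coefficient.}
Let
\[
W=\prod_{(g_1,\dots,g_m)\in G^m}P^\flat\bigl(\bb;\rho(g_1)X_1,\dots,\rho(g_m)X_m\bigr).
\]
This product is nonzero. For each $i$ it is symmetric in the roots of $\mu(\ba+\bz\bt_i,X)$, so it belongs to $\Z[\bb,X_1,\dots,X_m]$. It satisfies the degree and height bounds of Lemma~\ref{lem-zero} with $c_0=O_m(1)$.

In case (a), we have $d_ih(l_i)\geq\ve(1-\gamma)\log Q\geq\omega M$, because $H$ is large. In case (b), suppose that $W$ vanishes on $\Cc^s\times\prod V_i$. Then one of its factors vanishes identically for $X_i\in V_i$. The arguments $\ba+\bz\bt_i$ are algebraically independent over $\Cc(\ba,\bz)$, and $A\otimes\Cc$ is a domain. So the functions $\theta(\ba+\bz\bt_i)$ generate an extension of $\Cc(\bb)$ with Galois group $G^m$, and hence every factor vanishes for $X_i\in V_i$. As $V_i$ is not defined over $\Q$, its conjugates $g(V_i)=\rho(g)^{-1}V_i$ span $\Cc^N$. Since $P^\flat$ is multilinear, it follows that $P^\flat=0$, a contradiction.

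Thus Lemma~\ref{lem-zero} applies in both cases. Let $x_{iN}$ be a column of $\Phi(a^{(i)})$ outside $V_i$, substitute $X_i=\sum_{j=1}^NY_{ij}x_{ij}$, and expand $P^\flat$ in powers of $\bb-b$ and the $Y_{ij}$. Note that $l_i(X_i)$ is a nonzero multiple of $Y_{iN}$, and that $P^\flat$ divides $W$ in this power series ring. So there is a nonzero coefficient $\xi$ of a monomial whose degree in $\bb-b$ is less than $\sigma M$, and whose degrees $j_i$ in the $Y_{iN}$ satisfy $\sum j_i/d_i<\sigma$.

By Lemma~\ref{lem-eisenstein}, the series $\Psi(a^{(i)}+\Delta(a^{(i)})^2\mathbf y)\,x_{ij}$ has coefficients in $\OO_L^N$. They are fixed by $G$, because differentiation commutes with $G$ and $x_{ij}$ is a $\rho$-vector. Hence they lie in $\Z^N$. It follows that $\xi$ is rational, with denominator at most
\[
z^{\nu mT'}\Bigl(z\prod_i\Delta(a^{(i)})^2\Bigr)^{\sigma M}\leq H^{O(\gamma M)}.
\]
By \eqref{eq-parameters},
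\begin{equation}\label{eq-lower}
|\xi|\geq Q^{-O(\gamma m)}.
\end{equation}

\medskip\noindent{\sf Step 4: The upper bound.}
On the region $|\ba-a|\leq1$, $|\bt_i-t_i|\leq1$, $|\bz|\leq H^{1/3}$, all the arguments $\ba+\bz\bt_i$ lie in the polydisc on which the branch is defined. There the coefficient in $P^\flat$ of each monomial in the $X_i$ is at most
\[
e^{O_m(M)}H^{O(T+d)}(2S)^{\nu mT'}\leq H^{O(\gamma M)}\leq Q^{O(\gamma m)}.
\]
If the monomial is unbalanced and $|\bz-z|\leq1$, then \eqref{eq-vanishing} and the Schwarz lemma improve this bound by the factor $((S+1)/H^{1/3})^M\leq H^{-M/4}\leq Q^{-2m}$.

Now let $|\bb-b|\leq1$, let $|Y_{ij}|\leq1$ for $j<N$, and let $|Y_{iN}|\leq Q_i^{-2}$. As $C$ is large, we have $\|x_{iN}\|\leq Q_i$, and so $|X_{ik}|\leq NQ_i^{c_k}$. By \eqref{eq-parameters}, every monomial in the $X_i$ is then at most $N^dQ^m$, and a balanced one is at most $N^dQ^{-\ve m/(2N)+O(\gamma m)}$. There are at most $N^d$ monomials. Since $\prod_iQ_i^{2j_i}\leq Q^{2\sigma}$, Cauchy's inequality gives
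\[
|\xi|\leq Q^{-\ve m/(2N)+O(\gamma m)}.
\]
For small $\gamma$ this contradicts \eqref{eq-lower}.
\end{proof}

\subsection{The Subspace Theorem and vanishing sums}

\begin{thm}\label{thm-subspace}
Let $\mathcal L$ be a finite set of nonzero linear forms in $\Z[X_1,\dots,X_r]$, and let $\ve>0$. There are a constant $C$ and finitely many proper subspaces of $\Q^r$ such that the following holds for almost all $f$. If $x\in\OO_L^r$ satisfies $\|x\|\geq H^C$ and
\[
\prod_{g\in G}\prod_{j=1}^r|l_{gj}(gx)|\leq\|x\|^{-\ve},
\]
where $l_{g1},\dots,l_{gr}\in\mathcal L$ are independent for each $g$, then $x$ lies in the $L$-span of one of these subspaces.
\end{thm}

\begin{proof}
Include the kernels of the forms in $\mathcal L$ among the subspaces, and put $Q=\|x\|$. For the remaining $x$ we have $Q^{-n!}\ll|l_{gj}(gx)|\ll Q$. So $x$ satisfies one of finitely many systems
\begin{equation}\label{eq-system}
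|l_{gj}(gx)|\ll Q^{c_{gj}}\qquad(g\in G,\ 1\leq j\leq r)
\end{equation}
with $\sum c_{gj}\leq-\ve/2$. We may take the data for $g$ and $\iota g$ to be the same. Fix the system and the element $\iota$.

We first pass to a quotient, as in~\cite{FW}. For a subspace $U\subset\overline\Q^{\,r}$, let
\[
w(U)=\sum_{g\in G}\min\Bigl\{\sum_{j\in J}c_{gj}:(l_{gj})_{j\in J}\text{ restricts to a basis of the dual of }U\Bigr\}.
\]
Equivalently, $w(U)=\sum_g\sum_tt\dim\operatorname{gr}_g^tU$ for the filtrations $F_g^t=\bigcap_{c_{gj}<t}\ker l_{gj}$. Hence $w(U+U')+w(U\cap U')\geq w(U)+w(U')$. Put $\ve_1=\ve/(4r)$. It follows that there is a unique largest subspace $U_0$ maximizing $w(U)+\ve_1\dim U$. It is defined over $\Q$ by uniqueness, and it is proper because the whole space gives a negative value. Include $U_0$ among the subspaces, and suppose that $x$ is not in its $L$-span.

For each $g$, select a basis of the dual of $U_0$ from the $l_{gj}$, greedily in order of increasing $c_{gj}$. From each remaining form subtract a combination of earlier selected forms, so that it vanishes on $U_0$. After clearing denominators, this gives a system \eqref{eq-system} on $\Z^r/(U_0\cap\Z^r)$, which the image of $x$ satisfies. Its filtrations are the images of the $F_g^t$, so its weight function is $U/U_0\mapsto w(U)-w(U_0)$. Changing notation, we have a solution $x\neq0$ of a system \eqref{eq-system} for which
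\[
w(U)<-\ve_1\qquad\text{for all }U\neq0.
\]
We show that for almost all $f$ this is impossible when $Q\geq H^C$.

Put $s=r\cdot n!$. Regard $\Lambda=\OO_L^r$ as a lattice of rank $s$ by means of the real coordinates formed from the $l_{gj}(gx)$. Let $\lambda_1,\dots,\lambda_s$ be its minima for the box with sides $Q^{c_{gj}}$. They lie between $Q^{-O(1)}$ and $Q^{O(1)}$, and satisfy $\lambda_1\ll1$ and $\prod\lambda_i\gg Q^{\ve_1}$. Put $\ve_2=\ve_1/(4s^2)$. There is then a least $k<s$ with $\lambda_{k+1}\geq Q^{\ve_2}\lambda_k$, and $\lambda_1\cdots\lambda_k\ll Q^{\ve_1/4}$.

Multiplication by $\theta(a)$ increases the norm defined by the box by a factor $O(H)$. So for large $C$, the $\Q$-span $U$ of the first $k$ minimal vectors is an $L$-subspace of $L^r$. Let $p$ be the exterior product of these vectors, and let $p_J$ be its Pl\"ucker coordinates with respect to the $l_{gj}(gx)$. They lie in $\OO_L$, are permuted up to sign by $G$, and satisfy $|p_J|\ll Q^{c_J+\ve_1/4}$, where $c_J$ is the sum of the exponents indexed by $J$.

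The image of $U$ spans the subspace $\bigoplus_gg(U)\otimes_L\Cc$ of $\Cc^s$. Since the $l_{gj}$ are rational, there is a $J$ with $p_J\neq0$ and $c_J=w(U)$. Thus $0<|p_J|\leq Q^{-\ve_1/2}$, while some conjugate $\pm p_{J'}$ of $p_J$ has absolute value at least $1$. The quotient $p_{J'}/p_J$ has height $\gg\log Q$. It is irrational, because its norm is $\pm1$.

Consequently the hyperplane $\{v:v\wedge p=0\}$ has height $\gg\log Q$ and is not defined over $\Q$, and the same is true in real coordinates. In those coordinates, the elements of $\bigwedge^{s-k}\Lambda$ are $\rho$-vectors for one of finitely many representations $\rho$. By Lemma~\ref{lem-davenport}, the hyperplane is spanned by such vectors in a box whose sides lie between $Q^{-O(1)}$ and $Q^{O(1)}$ and have product $\ll H^{O(1)}Q^{-\ve_2}$. For large $C$, this is excluded by Proposition~\ref{prop-hyperplane}, applied with a fixed power of $Q$ in place of $Q$.
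\end{proof}

The next deduction is the usual one for sums of units; compare~\cite{Ev84}.

\begin{cor}\label{cor-sums}
Let $c_1,\dots,c_k$ be nonzero integers, with $k\geq2$. There is a constant $C$ such that the following holds for almost all $f$. If $x_1,\dots,x_k\in\OO_L$ satisfy $\sum c_ix_i=0$ and $0<|N_{L/\Q}(x_i)|\leq B$, then $h(x_i/x_j)\leq C\log(HB)$ for some $i\neq j$.
\end{cor}

\begin{proof}
We use induction on $k$, the case $k=2$ being trivial. Put $Y=\prod_g\max_i|gx_i|^{1/n!}$. Every $x_i/x_j$ has height at most $\log Y$, so we may assume that $Y$ exceeds a large power of $HB$. By Minkowski's theorem, there is a nonzero $y\in\OO_L$ with $|gy|\leq|D_L|\,Y/\max_i|gx_i|$ for all $g$. The vector $x'=(yx_1,\dots,yx_{k-1})$ then satisfies $Y\ll\|x'\|\leq H^{O(1)}Y$, and $y$ has norm at most $H^{O(1)}$.

Let $\mathcal L$ consist of $X_1,\dots,X_{k-1}$ and $\sum_{i<k}c_iX_i$. For each $g$, omit the form that is largest at $gx'$. The product of the remaining values is at most $(HB)^{O(1)}Y^{-n!}\leq\|x'\|^{-1}$. By Theorem~\ref{thm-subspace}, the numbers $x_1,\dots,x_{k-1}$ satisfy one of finitely many fixed nontrivial relations with integer coefficients. Apply the induction hypothesis to these relations.
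\end{proof}

\section{Units of polynomial size}\label{sec-units}

Corollary~\ref{cor-sums} says nothing about solutions of size $H^{O(1)}$. For units, the next theorem removes them.

\begin{thm}\label{thm-units}
Let $C>0$. For almost all $f$, the only units $u\in\OO_L$ with $\|u\|\leq H^C$ are $\pm1$.
\end{thm}

\begin{proof}
Put $N=n!$ and $\ve=1/(2N^2)$. We choose, in this order, $\gamma$ small, $m$ large, $\eta$ small and $\kappa$ small, and put $S=\lceil H^\eta\rceil$. Implied constants depend only on $n$ and $C$, unless they carry a subscript $m$. Call $a$ \emph{exceptional} if it satisfies the conclusions of Lemma~\ref{lem-ordinary} and $L$ contains a unit $u\neq\pm1$ with $\|u\|\leq H^C$.

\medskip\noindent{\sf Step 1: The hyperplane attached to a unit.}
Let $\Lambda=\bigoplus_k\Z\,\omega_k(a)\subset\OO_L$, and let $q=[\OO_L:\Lambda]$. An odd prime $p$ that divides $D(f)$ exactly once is ramified in the Galois field $L$, so $p^{N/2}$ divides $D_L$. Comparing with \eqref{eq-disc}, we get $q\leq H^{N\kappa}$.

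Consider the minima of $\Lambda$, in real coordinates, for the box with sides $|gu|$. They lie between $H^{-O(1)}$ and $H^{O(1)}$. Since $qu\in\Lambda$, we have $\lambda_1\ll q$. If $x\in\Lambda\setminus\Q u$, then $x/u$ is an irrational algebraic integer. By \eqref{eq-subfield} its discriminant is at least $H$ in absolute value, so $\|x/u\|\gg H^{1/N^2}$. Hence the first minimum is attained on $\Q u$, and $\lambda_2\gg H^{1/N^2}$.

Let $\Phi$ be the $(N-1)$st exterior power of the matrix of real coordinates of $\omega_1,\dots,\omega_N$. Its $k$th column consists of homogeneous elements of $A$ of some degree $e_k\geq0$, and $\det\Phi$ has degree $\sum e_k$. Write $u=\sum u_k\omega_k(a)$ with $u_k\in\Q$. Apply Lemma~\ref{lem-davenport} to the gap between $\lambda_1$ and $\lambda_2$, choosing the signs of the columns of $\Phi$ suitably. It shows that the hyperplane $\sum u_kZ_k=0$ is spanned by vectors $z_1,\dots,z_{N-1}\in\Z^N$ with
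\begin{equation}\label{eq-box}
|(\Phi(a)z_j)_k|\leq H^{c_k},\qquad\sum_kc_k\leq\sum_ke_k-\ve.
\end{equation}
After rounding, the $c_k$ lie in a finite set depending only on $n$ and $C$. Let $C_1\geq1$ bound all the $|c_k|$ and $e_k$.

Fix a cube of side $S$, a branch, the element $\iota$, and the exponents $c_k$. Let $a$ be one exceptional point of the cube with these data, and write all such points as $a+t$ with $t\in\EE$. It suffices to prove that
\begin{equation}\label{eq-goal}
\#\EE\ll_mS^{\nu}H^{-\eta/2}.
\end{equation}
By \eqref{eq-disc}, $(\det\Phi)^2$ is a constant times a power of $D$, and $|D(a+\bt)|\gg H^{\deg D-\kappa}$ for $|\bt|\leq H^{1/2}$. On this polydisc, the entries in the $k$th row of $\Psi(\bt)=\Phi(a+\bt)^{-1}$ are therefore at most $H^{-e_k+\gamma}$. Let $\Sigma$ be the set of pairs $(t,z_j)$, where $t\in\EE$ and $z_j$ is one of the vectors \eqref{eq-box} attached to $a+t$. These vectors have size $H^{O(1)}$.

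\medskip\noindent{\sf Step 2: A polynomial vanishing on $\Sigma^m$.}
Put $M=\lceil18C_1m\rceil$ and $T'=\nu mM$, and take $\eta$ so small that $S^{\nu m(T'+M)}\leq H^\gamma$. Consider integer polynomials $P(\bt_1,\dots,\bt_m;Z_1,\dots,Z_m)$ that are linear in each block $Z_i$, contain only balanced monomials in the $Z_i$, and have degree less than $T'$ in each coordinate of each $\bt_i$. Set
\[
P^\flat=P\bigl(\bt_1,\dots,\bt_m;\Psi(\bt_1)X_1,\dots,\Psi(\bt_m)X_m\bigr).
\]
We claim that there is such a $P\neq0$, with $\Ht(P)\leq H^{\gamma m}$, for which the coefficient in $P^\flat$ of each unbalanced monomial is at most $H^{-2C_1m}$ whenever all $|\bt_i|\leq S$.

Replace $\Psi$ by its Taylor polynomial of degree less than $M$. For $|\bt_i|\leq S$ this changes its entries by at most $H^{1-M/3}$, and so it changes the coefficients of $P^\flat$ by at most $H^{3m-M/3}\leq H^{-3C_1m}$. The coefficients of the unbalanced monomials are now polynomials of degree less than $T'+M$ in each coordinate. Their own coefficients are complex linear forms in the coefficients of $P$, with entries $O_m(H^m)$. By Lemma~\ref{lem-balanced} and the inequality $(1+M/T')^{\nu m}<3$, the number of these forms is $O(\gamma^{-2}m^{-1})$ times the number of unknowns. For large $m$, the box principle gives $P\neq0$ with $\Ht(P)\leq H^{\gamma m}$ for which all the forms are at most $H^{-3C_1m}$. This proves the claim.

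At a point $(t_i,z_i)_{i\leq m}$ of $\Sigma^m$, the value of $P$ is an integer. It equals the value of $P^\flat$ at $X_i=\Phi(a+t_i)z_i$. The unbalanced terms contribute $O_m(H^{-C_1m})$. Because $P$ contains only balanced monomials, every coefficient of $P^\flat$ is at most $H^{-(m/N)\sum e_k+O(\gamma m)}$. By \eqref{eq-box}, a balanced monomial in the $X_i$ is at most $H^{(m/N)\sum c_k+O(\gamma m)}$. The value is therefore at most $H^{-\ve m/N+O(\gamma m)}<1$ in absolute value. So $P$ vanishes on $\Sigma^m$.

\medskip\noindent{\sf Step 3: Interpolation of the units.}
Let $i\leq m$ be maximal such that some substitution of elements of $\Sigma$ for the first $i-1$ pairs of variables leaves $P$ nonzero. The resulting polynomial becomes zero when any element of $\Sigma$ is substituted for the $i$th pair. Taking a nonzero coefficient with respect to the later variables, we obtain a nonzero form $\sum_kp_k(\bt)Z_k$ that vanishes on $\Sigma$. The $p_k\in\Z[\bt]$ have degree $O_m(1)$ and height $H^{O_m(1)}$.

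Divide the $p_k$ by their greatest common divisor; the bounds on degree and height persist. After discarding $O_m(S^{\nu-1})$ elements of $\EE$, the vector $(p_k(t))_k$ is a nonzero multiple of the coordinate vector of the unit $u$ attached to $a+t$. Define
\[
\xi=\sum_kp_k(\ba-a)\,\omega_k\in A,\qquad\mathcal N=\prod_{g\in G}g(\xi)\in R\setminus\{0\}.
\]
For $t\in\EE$ we have $\xi(a+t)=ru$ with $r\in\Q^\times$. As $u$ is a unit, $r$ is an integer. Using also that $qu\in\Lambda$, we find
\begin{equation}\label{eq-norm}
\mathcal N(a+t)=\pm r^N,\qquad r\ \text{divides}\ q\gcd(p_1(t),\dots,p_N(t)).
\end{equation}

If $\mathcal N$ is constant, then $\xi$ is a unit of the graded domain $A$, so $\xi\in\Q$. Since $u$ is irrational, $\EE$ is then empty. Otherwise choose a coordinate on which $\mathcal N$ depends, and divide the cube into lines in that direction. As the $p_k$ are coprime, they generate an ideal containing a nonzero polynomial of degree $O_m(1)$ in the other coordinates. So on all but $O_m(S^{\nu-2})$ of the lines, $\mathcal N$ is nonconstant and the $p_k$ have no common complex zero.

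On such a line, $\gcd(p_1(t),\dots,p_N(t))$ divides a fixed nonzero integer of size $H^{O_m(1)}$. By the divisor bound and \eqref{eq-norm}, there are $O_m(H^{2N\kappa})$ possible values of $r$, and each gives $O_m(1)$ values of $t$. Hence $\#\EE\ll_mS^{\nu-1}H^{2N\kappa}$. For $\kappa\leq\eta/(4N)$ this proves \eqref{eq-goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main4}]
Apply Corollary~\ref{cor-sums} to the numbers $x_i=c_iu_i$, whose sum is zero and whose norms are $H^{O(1)}$. For some $i\neq j$ we get $h(u_i/u_j)\ll\log H$, and so $\|u_i/u_j\|\leq H^{O(1)}$. By Theorem~\ref{thm-units}, $u_i/u_j=\pm1$.
\end{proof}

\section{Consequences for equivalence of polynomials}\label{sec-equiv}

In this section $K=K_f$. We apply Corollary~\ref{cor-sums} and Theorems~\ref{thm-main4} and~\ref{thm-units} finitely many times, with data that depend only on $n$. For almost all $f$ their conclusions hold simultaneously, together with \eqref{eq-subfield}. In particular, the only roots of unity in $L$ are $\pm1$.

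\subsection{Cross ratios and invariant orders}\label{sec-rigid}

In the free abelian group with basis $e_{ij}=e_{ji}$ indexed by the two-element subsets of $\{1,\dots,n\}$, let $\mathcal X$ be the subgroup generated by the vectors
\begin{equation}\label{eq-generator}
e_{ij}+e_{kl}-e_{ik}-e_{jl}\qquad(i,j,k,l\text{ distinct}).
\end{equation}
For $n\geq4$, the space $\mathcal X\otimes\Q$ is the Specht module of the partition $(n-2,2)$. It is irreducible, of dimension $n(n-3)/2$, and consists of the vectors $\chi$ with $\sum_{j\neq i}\chi_{ij}=0$ for every $i$. The last description also holds for $n=3$, where $\mathcal X=0$.

For generators $\alpha,\beta$ of $K$ with conjugates $\alpha_i,\beta_i\in L$, and for $\chi\in\mathcal X$, put
\[
u_\chi=\prod_{i<j}\Bigl(\frac{\beta_i-\beta_j}{\alpha_i-\alpha_j}\Bigr)^{\chi_{ij}}.
\]
The map $\chi\mapsto u_\chi$ is a $G$-equivariant homomorphism. It sends a vector \eqref{eq-generator} to the quotient of a cross ratio of the $\beta_i$ by the same cross ratio of the $\alpha_i$. Let $\Z_\alpha\subset K$ denote the invariant order of the primitive minimal polynomial of $\alpha$.

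\begin{thmalpha}[see Evertse~{\cite[Lemmas~2.2--2.5]{Ev23}} and {\cite[Chapter~17]{EG}}]\label{ThmC}
Let $n\geq4$ and $\Z_\alpha=\Z_\beta$. Then every $u_\chi$ is a unit. If every $u_\chi$ equals $1$, then the primitive minimal polynomials of $\alpha$ and $\beta$ are $\GL_2(\Z)$-equivalent.
\end{thmalpha}

\begin{lem}\label{lem-torsion}
Let $n\geq4$. If $u_\chi=\pm1$ for one $\chi\neq0$, then $u_\chi=1$ for all $\chi\in\mathcal X$.
\end{lem}

\begin{proof}
The $\chi$ for which $u_\chi$ is a root of unity form a nonzero, saturated, $G$-stable subgroup. By irreducibility this subgroup is $\mathcal X$. So every $u_\chi$ is $\pm1$, and $u_{g\chi}=u_\chi$. The three images of a vector \eqref{eq-generator} under the cyclic permutations of $j,k,l$ add up to zero. For such a vector $\chi$ we get $u_\chi^3=1$, and hence $u_\chi=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Regard the $\alpha_i$ and $\beta_i$ for a moment as indeterminates. The functions $u_\chi$ lie in the field generated by the cross ratios of the two $n$-tuples, which has transcendence degree $2(n-3)$. For $n\geq5$ this is less than the rank $n(n-3)/2$ of $\mathcal X$. Hence there is an identity
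\[
c_1u_{\chi_1}+\cdots+c_ku_{\chi_k}=0
\]
with distinct $\chi_i\in\mathcal X$ and nonzero integers $c_i$, depending only on $n$.

Now take two primitive polynomials that define $K$ and have isomorphic invariant orders. They have roots $\alpha,\beta\in K$ with $\Z_\alpha=\Z_\beta$. By Theorem~\ref{ThmC}, the identity specializes to a relation among units of $\OO_L$. Theorem~\ref{thm-main4} gives $u_{\chi_i-\chi_j}=\pm1$ for some $i\neq j$. By Lemma~\ref{lem-torsion} and Theorem~\ref{ThmC}, the polynomials are $\GL_2(\Z)$-equivalent. Both parts now follow from \eqref{eq-hermite} and the fact that $\GL_2(\Z)$-equivalence implies Hermite equivalence.
\end{proof}

\subsection{Reduction}\label{sec-reduction}

\begin{proof}[Proof of Theorem~\ref{thm-main2}]
Let $g$ define $K$, and put $B=|D(g)|$. Since $D_K$ divides $D(g)$, we have $H\leq|D_K|\leq B$ by \eqref{eq-subfield}. By Minkowski's bound, a root of $g$ can be written as $x/y$, where $x,y\in\OO_K$ generate an ideal of norm at most $|D_K|^{1/2}$. The polynomial $\prod(y_iX-x_i)$ is, up to sign, this norm times the primitive part of $g$. So the algebraic integers $p_{ij}=x_iy_j-x_jy_i$ divide a nonzero integer of size $B^{O(1)}$. Apply Corollary~\ref{cor-sums} to
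\begin{equation}\label{eq-plucker}
p_{ij}p_{kl}-p_{ik}p_{jl}+p_{il}p_{jk}=0.
\end{equation}
In a three-term relation, a height bound for one ratio of terms gives a height bound for all of them. Thus
\begin{equation}\label{eq-cross}
\text{every cross ratio of the roots of $g$ has height $O(\log B)$.}
\end{equation}

We finish with Hermite's method of reduction. Factor the homogenization $F$ of $g$ as $\prod l_i$, with complex linear forms $l_i$. Rescale the $l_i$ by positive numbers of product $1$ so that $\sum_{j\neq i}\log|\det(l_i,l_j)|$ is independent of $i$. Since $n\geq3$, this can be done in exactly one way. By uniqueness, each $\overline{l_i}$ is then some $l_j$ times a number of absolute value $1$.

The vector with entries $\log|\det(l_i,l_j)|-\frac{\log B}{n(n-1)}$ lies in $\mathcal X\otimes\R$. Its inner products with the vectors \eqref{eq-generator} are logarithms of absolute values of cross ratios, so they are $O(\log B)$ by \eqref{eq-cross}. Hence $|\det(l_i,l_j)|\leq B^{O(1)}$ for all $i,j$, and the positive definite form $q=\sum|l_i|^2$ on $\R^2$ has determinant at most $B^{O(1)}$.

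As $F$ is irreducible, $q(v)\geq|F(v)|^{2/n}\geq1$ for every nonzero $v\in\Z^2$. A reduced basis $v_1,v_2$ of $\Z^2$ satisfies $q(v_1)q(v_2)\ll\det q$, so both values are at most $B^{O(1)}$. Therefore $g^*(X)=F(Xv_1+v_2)$ has height at most $B^{O(1)}$.

Suppose now that $g$ is monic, with roots $\beta_i$. The differences $\beta_i-\beta_j$ divide $D(g)$. Apply Corollary~\ref{cor-sums} to
\begin{equation}\label{eq-triangle}
(\beta_i-\beta_j)+(\beta_j-\beta_k)+(\beta_k-\beta_i)=0.
\end{equation}
It follows that the quotient of any two differences has height $O(\log B)$. The product of the squares of the differences is $D(g)$, so
\begin{equation}\label{eq-differences}
|\beta_i-\beta_j|\leq B^{O(1)}\qquad\text{for all }i,j.
\end{equation}
Translate by an integer so that the sum of the roots lies in $[0,n)$. All the roots, and hence all the coefficients, are then at most $B^{O(1)}$.
\end{proof}

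\subsection{Monogenizations and quartic fields}\label{sec-low}

\begin{proof}[Proof of Theorem~\ref{thm-main3}]
(i) Let $g$ be Hermite equivalent to $f$. By \eqref{eq-hermite}, the two polynomials have the same content and have roots $\alpha,\beta$ with $\Z_\alpha=\Z_\beta$. Their common discriminant is $H^{O(1)}$. By \eqref{eq-cross}, the unit $u_\chi$ attached to a vector \eqref{eq-generator} has height $O(\log H)$, so it is $\pm1$ by Theorem~\ref{thm-units}. Now apply Lemma~\ref{lem-torsion} and Theorem~\ref{ThmC}.

\medskip\noindent(ii) If $\Z[\alpha]=\Z[\beta]$, then each of $\alpha,\beta$ is an integer polynomial in the other. So the numbers $u_{ij}=(\beta_i-\beta_j)/(\alpha_i-\alpha_j)$ are units. When $\alpha$ is a root of $f$, they have height $O(\log H)$ by \eqref{eq-differences}, and thus equal $\pm1$. Being conjugate, they are all equal. Hence $\beta\in\pm\alpha+\Z$.

\medskip\noindent(iii) Given three generators of an order, form the $3\times3$ matrix whose rows list the terms of \eqref{eq-triangle} for the respective generators, with $(i,j,k)=(1,2,3)$. This matrix is singular. Dividing each column by its first entry makes all the entries units.

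Expand the determinant, and group its six terms according to equality up to sign. By Theorem~\ref{thm-main4}, every group has sum zero, and so has an even number of members. There are three even permutations, so some group contains the terms of both an even and an odd permutation. These permutations differ by a transposition. It follows that, for two of the generators $\alpha,\beta$, some quotient $u_{ij}/u_{jk}$ with $i,j,k$ distinct is $\pm1$.

By conjugation, all such quotients are equal. The product of the three that arise by permuting $i,j,k$ cyclically is $1$, so their common value is $1$. Thus all the $u_{ij}$ equal the same rational unit, and $\beta\in\pm\alpha+\Z$.

\medskip\noindent(iv) Take three polynomials in one Hermite class, and choose roots with the same invariant order. Form the matrix whose rows list the terms of \eqref{eq-plucker}. Divide each column by its first entry, and then each row by its first entry. By Theorem~\ref{ThmC}, the entries are now units. The argument of (iii) gives $u_\chi=\pm1$ for two of the roots and some vector $\chi$ of the form \eqref{eq-generator}. By Lemma~\ref{lem-torsion} and Theorem~\ref{ThmC}, two of the three polynomials are $\GL_2(\Z)$-equivalent.
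\end{proof}

\end{document}
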